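\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RR}{\mathcal R}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\KK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}

\title[A direct method for infinite energy harmonic maps]{A direct method for infinite energy harmonic maps from Riemann surfaces to CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Daskalopoulos and Mese for harmonic maps of logarithmic energy growth from punctured Riemann surfaces to CAT(0) spaces. These maps are exactly the minimizers of one convex functional, and we treat uniqueness from the same point of view. Two examples show that the original statements need corrections.
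\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{DM1}, Daskalopoulos and Mese constructed equivariant harmonic maps from punctured Riemann surfaces to CAT(0) spaces whose energy grows at the least possible rate. These maps are the starting point for the construction of pluriharmonic maps on quasi-projective varieties in \cite{BDDM} and \cite{DeM}. In this paper we obtain them by the direct method of the calculus of variations.

The following notation is fixed:
\begin{itemize}
\item $\tilde X$ is a complete CAT(0) space.
\item $\RR$ is a compact Riemann surface with $n\geq1$ points $p^1,\dots,p^n$ removed, and $\tilde\RR$ is its universal cover.
\item $\Gamma=\pi_1(\RR)$ acts on $\tilde X$ through $\rho:\Gamma\to\mathsf{Isom}(\tilde X)$. We write $\gamma P$ for $\rho(\gamma)P$.
\item $S$ is a finite generating set of $\Gamma$, and $\delta(P)=\max_{\gamma\in S}d(\gamma P,P)$.
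\item $\D^1,\dots,\D^n$ are disjoint coordinate disks $\{|z|<1\}$ centered at the punctures, and $\RR_r$ is the complement of the $n$ disks $\{|z|<r\}$.
\item $I^j$ is the image under $\rho$ of the loop around $p^j$, and
\[
\Delta_j=\inf_{P\in\tilde X}d(I^jP,P),\qquad \Lambda=\sum_{j=1}^n\frac{\Delta_j^2}{2\pi}.
\]
\end{itemize}
The isometry $I^j$ is {\it semisimple} if this infimum is attained. As in \cite{KS2}, $\rho$ is {\it proper} if every set $\{\delta\leq L\}$ is bounded.

\begin{theorem}[Existence]\label{existence}
Suppose that:
\begin{itemize}
\item[(A)] Either $\rho$ is proper, or $\Gamma$ fixes no point at infinity and $\tilde X$ is locally compact or of finite telescopic dimension.
\item[(B)] For each $j$, either $I^j$ is semisimple, or for some geodesic ray $c$ and some $a,b>0$,
\[
d^2(I^jc(t),c(t))\leq\Delta_j^2+be^{-at},\qquad t\geq0.
\]
\end{itemize}
Then there are a $\rho$-equivariant harmonic map $u:\tilde\RR\to\tilde X$ and a constant $C$ such that
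\begin{equation}\label{growth}
\Lambda\log\frac1r\leq E^u[\RR_r]\leq\Lambda\log\frac1r+C,\qquad 0<r\leq1.
\end{equation}
\end{theorem}

A map satisfying (\ref{growth}) is said to have {\it logarithmic energy growth}. For smooth targets, see also \cite{Lo}, \cite{Wo}, \cite{KM} and \cite{Sa}.

Theorem~\ref{existence} is \cite[Theorem 1.1]{DM1} with three changes. (We refer throughout to the arXiv text.) First, we restore the constant $C$, which is present in the proof there but missing from the statement. Second, our (B) is slightly weaker, as it allows parabolic isometries with $\Delta_j=0$. Third, (A) is stated in \cite{DM1} simply as the absence of a fixed point at infinity, while the proof invokes the properness of $\rho$. With neither properness nor a condition on $\tilde X$, the statement is false (Example~\ref{hilbert}). Our (A) covers every case to which that proof applies.

Our second result concerns uniqueness.

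\begin{theorem}[Uniqueness]\label{uniqueness}
Let $u_0,u_1$ be $\rho$-equivariant harmonic maps with logarithmic energy growth. Then $d(u_0,u_1)$ is constant. The geodesic interpolations $u_s$, $0\leq s\leq1$, are harmonic, have logarithmic energy growth, and all have the same pullback metric. Moreover, $u_0=u_1$ in each of the following cases:
\begin{itemize}
\item[(i)] Every point of $\tilde X$ has a CAT$(-\kappa)$ neighborhood for some $\kappa>0$, and the pullback metric of $u_0$ has rank two on a set of positive measure.
\item[(ii)] $\tilde X$ is a symmetric space of non-compact type or a Riemannian manifold of negative sectional curvature, and $\Gamma$ fixes no point at infinity.
\end{itemize}
\end{theorem}

This contains all the Riemannian cases of \cite[Theorem 1.2]{DM1}, without the irreducibility assumed there. That theorem also asserts uniqueness for singular negatively curved spaces with no rank condition, and for Euclidean buildings. We do not prove these two assertions, because they are false: Example~\ref{tree} violates both, with the $3$-regular tree as target. For Bruhat--Tits buildings, a local uniqueness up to translation is proved in \cite[Theorem B]{DeM}.

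\medskip
{\it Summary of the paper}. For every equivariant map $f$, the quantity $E^f[\RR_r]-\Lambda\log\frac1r$ increases as $r\to0$. Its limit $\EE(f)$ is therefore convex and lower semicontinuous, and it is finite exactly when $f$ has logarithmic energy growth. We minimize $\EE$ as one minimizes the ordinary energy (Sections~\ref{sec:modified} and~\ref{sec:existence}). This replaces the sequence of Dirichlet problems, the uniform Lipschitz bounds and the convergence theorem used in \cite{DM1}. Conversely, a linear cutoff shows that every harmonic map with $\EE<\infty$ is a minimizer (Section~\ref{sec:uniqueness}). This replaces the analysis on the punctured disk, the notion of sub-logarithmic growth and the bridge construction. In particular, the pointwise estimates of \cite[Theorem 3.1]{DM1} are neither needed nor reproved. Section~\ref{sec:examples} contains the two examples.

The ingredients have precedents. The functional $\EE$ is the modified energy of \cite[Section 5]{DM1}, where it is used only for uniqueness. It is a renormalized energy of the kind studied in \cite{BBH} and \cite{MRV}. Lemmas~\ref{lower} and~\ref{prototype} follow \cite[Lemmas 3.3 and 3.4]{DM1}, and the idea of a prototype map is due to Lohkamp \cite{Lo}. Lemma~\ref{minimize} combines the midpoint argument of \cite[Section 2.2]{KS1} with the usual proof that nested bounded closed convex sets in a complete CAT(0) space intersect (compare \cite{KS2}, \cite{Jo}). The cutoff is the familiar one for parabolic surfaces, and the use of Jacobi fields goes back to \cite{Ha} and \cite{SY}. No result of \cite{DM1} is assumed.

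\section{Preliminaries}\label{sec:prelim}

\subsection{CAT(0) spaces}

We write $(1-s)P+sQ$ for the point at fraction $s$ of the geodesic from $P$ to $Q$. We use the CAT(0) inequality and the convexity of the distance (cf.~\cite{BH}):
\begin{gather}
d^2(\tfrac12P+\tfrac12Q,P_0)+\tfrac14d^2(P,Q)\leq\tfrac12d^2(P,P_0)+\tfrac12d^2(Q,P_0),\label{cat}\\
d\big((1-s)P+sQ,(1-s)P'+sQ'\big)\leq(1-s)d(P,P')+s\,d(Q,Q').\label{convex}
\end{gather}

The space $\tilde X$ has {\it finite telescopic dimension} if the geometric dimensions of its asymptotic cones are bounded. Finite-dimensional and Gromov hyperbolic CAT(0) spaces are examples. In such a space, a decreasing sequence of non-empty closed convex sets has either a common point or a common point at infinity \cite[Theorem 1.1]{CL}. We use this fact only for the corresponding alternative in (A).

\subsection{Equivariant Sobolev maps}

Identify $\tilde\RR$ with $\C$ or the unit disk. By a {\it disk} in $\tilde\RR$ we mean a relatively compact Euclidean disk. Let $\WW$ be the set of maps $f\in W^{1,2}_\loc(\tilde\RR,\tilde X)$, in the sense of Korevaar and Schoen \cite{KS1}, such that $f(\gamma x)=\gamma f(x)$ for $\gamma\in\Gamma$. For $f,g\in\WW$, the function $d(f,g)$ and the energy measure $E^f[\,\cdot\,]$, with density $|\nabla f|^2$, descend to $\RR$. A map is {\it harmonic} if it minimizes energy on a neighborhood of each point. We need four basic facts from \cite{KS1}.
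\begin{itemize}
\item[(F1)] Let $Z$ be a constant vector in a holomorphic chart. On almost every line parallel to $Z$, the map $f$ agrees a.e.\ with a locally absolutely continuous curve. Its speed $|f_*Z|$ satisfies $|f_*Z|^2=\pi_f(Z,Z)$, where the {\it pullback metric} $\pi_f$ is a symmetric tensor with trace $|\nabla f|^2$ (Sections 1.9 and 2.3).
\item[(F2)] An $L^2_\loc$ limit of maps with locally uniformly bounded energy lies in $W^{1,2}_\loc$, and the energy on open sets is lower semicontinuous under this convergence (Theorem 1.6.1).
\item[(F3)] For $f,g\in\WW$, the function $d(f,g)$ and the map $w=\frac12f+\frac12g$ are of class $W^{1,2}_\loc$, and (Sections 1.12 and 2.2)
\[
|\nabla w|^2+\tfrac14|\nabla d(f,g)|^2\leq\tfrac12|\nabla f|^2+\tfrac12|\nabla g|^2.
\]
\item[(F4)] Harmonic maps are locally Lipschitz, and the squared distance between two of them is weakly subharmonic (Theorem 2.4.6, Lemma 2.4.2 and Remark 2.4.3).\footnote{In \cite{DM1}, harmonic maps are continuous and are compared only with continuous maps. The notion is the same. Indeed, let $w$ solve the Dirichlet problem on a disk with the boundary values of a continuous map $u$. By (F4), $d^2(w,P)$ lies below the harmonic extension of $d^2(u,P)$. Taking $P=u(x)$ shows that $w$ is continuous at each boundary point $x$.}
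\end{itemize}

We record two consequences. First, let $\eta:\RR\to[0,1]$ be locally Lipschitz and $w=(1-\eta)f+\eta g$. By (\ref{convex}) and the triangle inequality, $w\in\WW$ and
\begin{equation}\label{interp}
|w_*Z|\leq(1-\eta)|f_*Z|+\eta|g_*Z|+|Z\eta|\,d(f,g).
\end{equation}
Second, for each disk $\Omega$ and $f\in\WW$ there is a point $P\in\tilde X$ satisfying the Poincar\'e inequality
\begin{equation}\label{poincare}
\int_\Omega d^2(f,P)\leq4(\operatorname{diam}\Omega)^2\int_\Omega|\nabla f|^2.
\end{equation}
Indeed, (F1) gives $d^2(f(x),f(y))\leq|x-y|^2\int_0^1|\nabla f|^2((1-s)x+sy)\,ds$ for almost all $(x,y)$. Integrate over $\Omega\times\Omega$ and take $P=f(y)$ for a suitable $y$.

\section{The modified energy}\label{sec:modified}

On $\D^j\setminus\{p^j\}$ we use the conformal coordinates $(t,\theta)$ given by $z=e^{-t+i\theta}$, and we put $\RR(T)=\RR_{e^{-T}}$. An equivariant map over this end is the same as a map on $(0,\infty)\times\R$ with $f(t,\theta+2\pi)=I^jf(t,\theta)$. Write $|f_t|$ and $|f_\theta|$ for its speeds in the coordinate directions, and set
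\[
e_j^f(t)=\int_0^{2\pi}\big(|f_t|^2+|f_\theta|^2\big)\,d\theta-\frac{\Delta_j^2}{2\pi}.
\]

\begin{lemma}\label{lower}
If $f\in\WW$, then $e_j^f(t)\geq\int_0^{2\pi}|f_t|^2\,d\theta\geq0$ for almost every $t$.
\end{lemma}

\begin{proof}
The curve $f(t,\cdot)|_{[0,2\pi]}$ joins a point to its image under $I^j$. Hence $\Delta_j^2\leq\big(\int_0^{2\pi}|f_\theta|\,d\theta\big)^2\leq2\pi\int_0^{2\pi}|f_\theta|^2\,d\theta$.
\end{proof}

Thus $E^f[\RR(T)]-\Lambda T$ is non-negative and non-decreasing in $T\geq0$.

\begin{definition}
The {\it modified energy} of $f\in\WW$ is
\[
\EE(f)=\sup_{T>0}\big(E^f[\RR(T)]-\Lambda T\big)=E^f[\RR(0)]+\sum_{j=1}^n\int_0^\infty e_j^f(t)\,dt.
\]
\end{definition}

In particular, {\it $f$ has logarithmic energy growth if and only if $\EE(f)<\infty$}, and then (\ref{growth}) holds with $C=\EE(f)$. By (F2), $\EE$ is a supremum of lower semicontinuous functionals, so it is lower semicontinuous under $L^2_\loc$ convergence. Integrating (F3) over $\RR(T)$, subtracting $\Lambda T$ and letting $T\to\infty$, we get
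\begin{equation}\label{midpoint}
\EE(\tfrac12f+\tfrac12g)+\tfrac14\int_\RR|\nabla d(f,g)|^2\leq\tfrac12\EE(f)+\tfrac12\EE(g).
\end{equation}
Finally, a disk $\Omega$ projects into some $\RR(T)$ with bounded multiplicity, so
\begin{equation}\label{local}
\int_\Omega|\nabla f|^2\leq C_\Omega\,(1+\EE(f)).
\end{equation}

\begin{lemma}\label{minimize}
Let $\KK\subset\WW$ be closed under taking midpoints and closed in $\WW$ for $L^2_\loc$ convergence, and let $m=\inf_\KK\EE<\infty$. If some minimizing sequence is bounded in $L^2(\Omega,\tilde X)$ for some disk $\Omega$, then $m$ is attained in $\KK$.
\end{lemma}

\begin{proof}
Fix $P_0\in\tilde X$ and put
\[
N(f)=\int_\Omega d^2(f,P_0),\qquad \KK_k=\{f\in\KK:\EE(f)\leq m+\tfrac1k\},\qquad \nu_k=\inf_{\KK_k}N.
\]
By hypothesis, $\nu_k$ increases to a finite limit $\nu$. Choose $f_k\in\KK_k$ with $N(f_k)\leq\nu+\frac1k$. For $l\geq k$, the midpoint of $f_k$ and $f_l$ lies in $\KK_k$ by (\ref{midpoint}), so it has $\EE\geq m$ and $N\geq\nu_k$. Hence (\ref{midpoint}) and (\ref{cat}) give
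\[
\frac14\int_\RR|\nabla d(f_k,f_l)|^2\leq\frac1k,\qquad \frac14\int_\Omega d^2(f_k,f_l)\leq\nu-\nu_k+\frac1k.
\]
On any disk $\Omega'\supset\Omega$, real-valued functions satisfy
\[
\|\phi\|_{L^2(\Omega')}\leq C\big(\|\phi\|_{L^2(\Omega)}+\|\nabla\phi\|_{L^2(\Omega')}\big).
\]
Taking $\phi=d(f_k,f_l)$ shows that $(f_k)$ is Cauchy in $L^2_\loc$. Its limit is equivariant, so it lies in $\WW$ by (\ref{local}) and (F2), and hence in $\KK$. By lower semicontinuity its modified energy is $m$.
\end{proof}

\section{Existence of infinite energy harmonic maps}\label{sec:existence}

We check the two hypotheses of Lemma~\ref{minimize} for $\KK=\WW$. Put $m=\inf_\WW\EE$.

\begin{lemma}\label{prototype}
If {\rm(B)} holds, then $m<\infty$.
\end{lemma}

\begin{proof}
Fix $j$. If $I^j$ is semisimple, let $q(t)$ be a constant point of minimal displacement. Otherwise let $q(t)=c\big(\frac2a\log(1+t)\big)$. Let $v^j(t,\cdot)$ be the broken geodesic with $v^j(t,2\pi k)=(I^j)^kq(t)$ for $k\in\Z$, traversed at constant speed. Then $|v^j_\theta|=d(I^jq,q)/2\pi$, and $|v^j_t|\leq|q'|$ by (\ref{convex}). Therefore
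\[
e_j^{v^j}(t)\leq2\pi|q'|^2+\frac{d^2(I^jq,q)-\Delta_j^2}{2\pi}\leq\frac{C}{(1+t)^2}.
\]
Let $g$ be any locally Lipschitz equivariant map. (For instance, retract $\RR$ to a wedge of circles, and map the vertices of the covering tree to an orbit and its edges to geodesics.) Choose a cutoff $\eta(t)$ equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. Replacing $g$ by $(1-\eta)g+\eta v^j$ on each end gives a map with finite modified energy.
\end{proof}

\begin{lemma}\label{bounded}
If {\rm(A)} holds and $m<\infty$, then some minimizing sequence is bounded in $L^2(\Omega,\tilde X)$ for some disk $\Omega$.
\end{lemma}

\begin{proof}
Take disks $B\subset\Omega$ with $\gamma B\subset\Omega$ for all $\gamma\in S$. By (\ref{poincare}) and (\ref{local}), there is a constant $M$ such that every $f$ with $\EE(f)\leq m+1$ admits a point $P$ with
\begin{equation}\label{center}
\int_\Omega d^2(f,P)\leq M.
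\end{equation}
By equivariance, $d(\gamma P,P)\leq d(f(x),P)+d(f(\gamma x),P)$. Integrating over $x\in B$, we see that (\ref{center}) implies $\delta(P)\leq L$, where $L$ is independent of $f$ and $P$. So if $\rho$ is proper, these points $P$ stay in a bounded set, and we are done.

Suppose instead that $\Gamma$ fixes no point at infinity. Then the closed convex set $Y=\{\delta\leq L\}$ contains no geodesic ray, since every generator would fix its endpoint. If $\tilde X$ is locally compact, $Y$ is therefore bounded by the Arzel\`a--Ascoli theorem, and we conclude as before.

If $\tilde X$ has finite telescopic dimension, let $Y_k\subset Y$ be the closure of the set of points $P$ satisfying (\ref{center}) for some $f$ with $\EE(f)\leq m+\frac1k$. These sets are non-empty and decreasing, and they are convex by (\ref{convex}) and (\ref{midpoint}). As they contain no ray, they have a common point $P_0$. So there is a minimizing sequence for which (\ref{center}) holds with $d(P,P_0)\leq1$.
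\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
By Lemmas~\ref{minimize}, \ref{prototype} and~\ref{bounded}, $\EE$ has a minimizer $u\in\WW$. Since $\EE(u)<\infty$, it satisfies (\ref{growth}). A modification of $u$ inside a small disk extends equivariantly, and it changes $\EE$ by exactly the change of energy in that disk. Hence $u$ is harmonic.
\end{proof}

\section{Uniqueness of infinite energy harmonic maps}\label{sec:uniqueness}

We first show that harmonic maps with logarithmic energy growth minimize $\EE$. Neither (A) nor (B) is assumed in this section.

\begin{lemma}\label{converse}
If $u\in\WW$ is harmonic and $\EE(u)<\infty$, then $\EE(u)\leq\EE(f)$ for every $f\in\WW$.
\end{lemma}

\begin{proof}
First consider, for $T>0$, the class $\KK$ of maps in $\WW$ equal to $u$ outside $\RR(T)$. Lemma~\ref{minimize}, with $\Omega$ lying over the complement of $\RR(T)$, gives a minimizer $u'\in\KK$. It is harmonic in the interior of $\RR(T)$. The function $\psi=d^2(u,u')\in W^{1,1}_\loc(\RR)$ is subharmonic there by (F4), and it vanishes outside. Thus $\psi=0$ by the maximum principle. (Explicitly, if $\zeta\geq0$ has Laplacian $-1$ on $\RR(T)$ and zero boundary values, then $\int\psi=\int\nabla\psi\cdot\nabla\zeta\leq0$.) So $u$ minimizes $\EE$ in $\KK$.

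Now let $f\in\WW$ with $\EE(f)<\infty$, and put $\phi=d(u,f)$. On each end, $|\phi_t|\leq|u_t|+|f_t|$ is square integrable by Lemma~\ref{lower}. For $t>t_0>0$,
\[
\|\phi(t,\cdot)\|_{L^2(\Sp^1)}\leq\|\phi(t_0,\cdot)\|_{L^2(\Sp^1)}+\sqrt t\,\|\phi_t\|_{L^2((t_0,\infty)\times\Sp^1)}.
\]
Since $t_0$ can be taken arbitrarily large,
\begin{equation}\label{sublinear}
\int_0^{2\pi}\phi^2(t,\theta)\,d\theta=o(t)\qquad\text{as }t\to\infty.
\end{equation}
Let $\eta$ equal $1$ on $\RR(T)$, $2-t/T$ for $T\leq t\leq2T$, and $0$ outside $\RR(2T)$. Put $w=(1-\eta)u+\eta f$. By the first paragraph, $\EE(u)\leq\EE(w)$. On the ends, (\ref{interp}) gives
\begin{align*}
|w_\theta|^2&\leq(1-\eta)|u_\theta|^2+\eta|f_\theta|^2,\\
|w_t|^2&\leq2(1-\eta)|u_t|^2+2\eta|f_t|^2+2|\eta'|^2\phi^2.
\end{align*}
As $\eta$ depends only on $t$, Lemma~\ref{lower} yields $e_j^w\leq2e_j^u+2e_j^f+2|\eta'|^2\int_0^{2\pi}\phi^2\,d\theta$. Since $w=f$ on $\RR(T)$,
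\[
\EE(u)\leq\EE(f)+2\sum_{j=1}^n\left(\int_T^\infty(e_j^u+e_j^f)\,dt+\frac1{T^2}\int_T^{2T}\!\!\int_0^{2\pi}\phi^2\,d\theta\,dt\right).
\]
The sum tends to $0$ as $T\to\infty$, by the finiteness of $\EE(u)$ and $\EE(f)$ and by (\ref{sublinear}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
By Lemma~\ref{converse}, both $u_0$ and $u_1$ minimize $\EE$. So $d(u_0,u_1)$ is constant by (\ref{midpoint}). For $0<s<1$, (\ref{interp}) gives
\[
|(u_s)_*Z|^2\leq\big((1-s)|(u_0)_*Z|+s|(u_1)_*Z|\big)^2\leq(1-s)|(u_0)_*Z|^2+s|(u_1)_*Z|^2.
\]
A strict inequality on a set of positive measure would make $\EE(u_s)$ smaller than the minimum. Hence equality holds a.e., which means that
\begin{equation}\label{samemetric}
\pi_{u_s}=\pi_{u_0}\quad\text{a.e.},\qquad0\leq s\leq1.
\end{equation}
Each $u_s$ is thus a minimizer, so it is harmonic with logarithmic energy growth.

For the rest of the proof, suppose that $d(u_0,u_1)>0$, and let $\sigma_p$ be the geodesic $s\mapsto u_s(p)$. Recall that a Jacobi field $J$ along a non-constant geodesic $\sigma$ satisfies
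\begin{equation}\label{jacobi}
\tfrac12(|J|^2)''=|J'|^2-K\,|J\wedge\sigma'|^2,
\end{equation}
where $K$ is the sectional curvature. If $K<0$, then $|J|^2$ is convex, and it is constant on an interval only if $J$ is a constant multiple of $\sigma'$.

\medskip
{\it Case} (i). We show that $\pi_{u_0}$ has rank at most one a.e., contrary to the hypothesis. This is a local claim. After replacing $u_1$ by $u_s$ for a small $s>0$, we may therefore assume that the segments $\sigma_p$ lie in a closed CAT$(-\kappa)$ ball. Lipschitz maps are metrically differentiable a.e.\ \cite[Theorem 2]{Ki}. With (F1) and (\ref{samemetric}), this means that at almost every $p$, writing $\|Z\|^2=\pi_{u_0}(Z,Z)(p)$, we have
\begin{equation}\label{metricdiff}
d\big(u_s(p+\epsilon Z),u_s(p+\epsilon Z')\big)=\epsilon\|Z-Z'\|+o(\epsilon)
\end{equation}
for all $Z,Z'$ and $s\in\{0,\frac12,1\}$.

Fix such a point $p$ and a vector $Z$, and let $q=p+\epsilon Z$. Reshetnyak's majorization theorem \cite{Re} provides a convex quadrilateral in the plane of curvature $-\kappa$, and a $1$-Lipschitz map from it to $\tilde X$ taking its sides isometrically onto those of $u_0(p)u_1(p)u_1(q)u_0(q)$. Keep the side corresponding to $\sigma_p$ fixed. Along a subsequence of any sequence $\epsilon\to0$, the opposite side differs from it by $\epsilon J+o(\epsilon)$ for a Jacobi field $J$. By (\ref{metricdiff}),
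\[
|J(0)|=|J(1)|=\|Z\|\leq|J(\tfrac12)|.
\]
By (\ref{jacobi}), $|J|$ is constant and $J$ is tangent to the fixed side. Hence $u_{1/2}(p+\epsilon Z)$ lies within $o(\epsilon)$ of the geodesic $\sigma_p$. Applying this to three vectors and using (\ref{metricdiff}), we find that every triangle in $(\R^2,\|\cdot\|)$ has one side equal to the sum of the other two. So $\pi_{u_0}(p)$ is not positive definite.

\medskip
{\it Case} (ii). Here harmonic maps are smooth. Extending each $\sigma_p$ to a line defines a smooth family of equivariant maps $u_s$, $s\in\R$. For $Z\in T_p\tilde\RR$, the Jacobi field $J(s)=(u_s)_*Z$ has constant length on $[0,1]$ by (\ref{samemetric}). Its length is then constant on all of $\R$. In a symmetric space this holds because $|J|^2$ is real analytic, and in negative curvature it follows from (\ref{jacobi}). So the image under $u_s$ of a fixed path from $p$ to $\gamma p$ has length independent of $s$. This length bounds
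\[
d(u_s(p),u_s(\gamma p))=d(\sigma_p(s),\gamma\sigma_p(s)).
\]
Thus every $\gamma\in\Gamma$ fixes the point $\sigma_p(+\infty)$, a contradiction.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

The first example shows that existence can fail for an action that satisfies (B) and fixes no point at infinity. It uses an isometry of the type introduced by Edelstein \cite{Ed}.

\begin{example}\label{hilbert}
Let $\tilde X$ be the Hilbert space of square summable complex sequences $(z_k)_{k\geq1}$, and let $\Phi$ be the isometry
\[
(\Phi z)_k=1+e^{i/2^k}(z_k-1).
\]
It has no fixed point, since $(1,1,\dots)\notin\tilde X$. It fixes no point at infinity, since its linear part fixes no unit vector. The points $(1,\dots,1,0,0,\dots)$ show that $\inf_Pd(\Phi P,P)=0$.

Let $\RR$ be the torus $\C/(\Z+i\Z)$ with one puncture, and let $\rho(\gamma)=\Phi^{\int_\gamma dx}$. Then $I^1$ is the identity, so (B) holds. For $P\in\tilde X$, compose the coordinate $x$ with the broken geodesic through the points $\Phi^kP$, $k\in\Z$. This gives an equivariant map of energy $d^2(\Phi P,P)$, so $\inf\EE=0$. By Lemma~\ref{converse}, a harmonic map with logarithmic energy growth would have zero energy. It would be constant, and its value would be fixed by $\Phi$. Hence no such map exists.
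\end{example}

The second example shows that uniqueness can fail for trees. It is known that a harmonic map to a tree can be slid towards a fixed end \cite[Section 5]{DDW}. Here the map slides although no end is fixed.

\begin{example}\label{tree}
Let $G$ be the graph formed by gluing two copies $C_+,C_-$ of $\R/2\pi\Z$ along the arc $[\frac\pi2,\frac{3\pi}2]$. Its universal cover $\tilde X$ is the $3$-regular tree with edges of length $\pi$. This is a CAT$(-1)$ space and an irreducible locally finite Euclidean building.

Let $\RR=\C\setminus\{1,-1\}$ and $h(z)=\arg(z^2-1)\in\R/2\pi\Z$. For $|s|<\frac\pi2$, define $g_s:\RR\to G$ by
\[
g_s(z)=h(z)+s\in C_\pm\qquad\text{if }\pm\operatorname{Re}z\geq0.
\]
On the imaginary axis $h=\pi$, so $h+s$ lies in the interior of the common arc and the two definitions agree. The maps $g_s$ form a homotopy. They therefore lift to maps $u_s:\tilde\RR\to\tilde X$ that are equivariant for a single $\rho:\Gamma\to\pi_1(G)$, and $d(u_s,u_{s'})=|s-s'|$.
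\begin{itemize}
\item {\it Each $u_s$ is harmonic.} Near any point, $u_s$ is a harmonic function with values in a line covering $C_+$ or $C_-$. Projection to this line does not increase the energy of a competitor.
\item {\it Each $u_s$ has logarithmic energy growth.} At the punctures $1,-1,\infty$, the function $z^2-1$ has a zero or pole of order $k_j=1,1,2$. So $|\nabla u_s|^2=|\nabla h|^2=k_j^2+O(e^{-t})$ in the coordinates $(t,\theta)$. Also $\Delta_j\geq2\pi k_j$, because the projection $G\to\R/2\pi\Z$ is $1$-Lipschitz and $h$ has degree $\pm k_j$ around the puncture. Thus $e_j^{u_s}(t)=O(e^{-t})$.
\item {\it The action is minimal and fixes no end.} The loops around $1$ and $-1$ are sent to $C_+$ and $C_-$, so $\rho$ is onto $\pi_1(G)$. The lines covering $C_\pm$ are axes of elements of this group, and they cover $\tilde X$. So $\tilde X$ is the only non-empty invariant subtree. A fixed end would be an end of each of these axes, but a line covering $C_+$ and a line covering $C_-$ share at most one edge.
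\end{itemize}
Every isometry of a tree is semisimple, so (A) and (B) hold. The hypotheses of cases (i) and (iii) of \cite[Theorem 1.2]{DM1} are therefore satisfied, and yet the maps $u_s$ are distinct. The arguments for those cases in \cite{DM1} and \cite{DM2} pass from a local property to the corresponding global one, namely that the image lies in a geodesic, or that the segments $\sigma_p$ are parallel. This step fails when geodesics branch.
\end{example}

\end{document}
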